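\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\Large\bf Probing Flavor-Changing New Physics with the\\ Flavor Coherence of Solar Neutrinos
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Introduction}

Solar flavor conversion was established by comparing three measurements of the $^8$B flux: elastic scattering (ES) on electrons at Super-Kamiokande (SK), and the charged-current (CC) and neutral-current (NC) breakup of deuterium at SNO. The oscillation parameters have since been measured on Earth, most precisely by JUNO \cite{Global}. The same comparison now tests nonstandard neutrino interactions (NSIs), without needing a solar model prediction of the flux.

The $^8$B neutrinos are well suited to flavor-changing NSIs. About 90\% of them arrive as $\nu_2$, a coherent superposition of flavors. A nonstandard amplitude $\nu_\tau e\to\nu_e e$ therefore interferes with the standard amplitude $\nu_e e\to\nu_e e$, and the rate changes at first order in the new coupling. The pp, $^7$Be and pep neutrinos arrive as comparable amounts of $\nu_1$ and $\nu_2$, whose interference terms largely cancel.

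Khan and McKay \cite{KM} bounded NSIs at the Sun and at the detector with the low energy Borexino rates. They added the three flavors incoherently, so flavor-changing couplings enter their cross sections only quadratically. The 2026 Borexino analysis \cite{BX26} does the same. The coherent rate formula used below is that of Coloma et al.\ \cite{Coloma22} (see also \cite{Amaral}), who applied it to the Borexino spectrum. Their later global fit \cite{Coloma23} includes SK and SNO, and hence the effect studied here, but varies six couplings together, which lets them cancel. The use of SK and SNO to bound NSIs with electrons goes back to Refs.~\cite{Davidson,Bolanos}.

Here we isolate the interference term in the $^8$B data and evaluate it analytically. For one real coupling at a time we find, at 90\% C.L.,
\begin{equation}
\begin{aligned}
-0.03&<\eps^L_{e\mu}<0.08, &\qquad -0.09&<\eps^L_{e\tau}<0.04,\\
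-0.08&<\eps^A_{e\mu}<0.16, &\qquad -0.18&<\eps^A_{e\tau}<0.10 .
\end{aligned}\label{main}
\end{equation}
These left-handed and axial intervals are about 2.5 to 4 times narrower than the low energy ones. We also map the source NSIs of Ref.~\cite{KM} onto detector NSIs and tighten their leading flavor-changing bound by a factor of three.

\medskip
\textbf{Calculational Framework:}

\textit{Event rate.} We write the neutrino--electron interaction as
\begin{equation}
\mathcal L=-2\sqrt2\,G_F\sum_{X=L,R}(G_X)_{\alpha\beta}\,(\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)(\bar e\gamma_\mu P_Xe),
\end{equation}
with Hermitian matrices $G_L=\mathrm{diag}(g_e,g_x,g_x)+\eps^L$ and $G_R=g_R\mathbf 1+\eps^R$. An axial coupling means $\eps^L=-\eps^R=\eps^A/2$. Including electroweak corrections \cite{BKS}, $g_e=0.724$, $g_x=-0.272$ and $g_R=0.232$, up to flavor and energy dependence of a few times $10^{-3}$. For $N_e$ target electrons and a flux $\Phi$ with spectrum $\lambda(E)$ and flavor density matrix $\rho$, the rate is \cite{Coloma22}
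\begin{equation}
R_\nu=N_e\Phi\,\frac{2G_F^2m_e}{\pi}\int\! dE\,\lambda\int\! dT\;\mathrm{Tr}\,\rho\left[G_L^2+G_R^2\Big(1-\frac TE\Big)^2-\{G_L,G_R\}\frac{m_eT}{2E^2}\right],
\end{equation}
where $T$ is the recoil energy. We average $\rho$ and the two kinematic factors separately over the accepted region. Then $R_\nu\propto\Phi S$, where
\begin{equation}
S=\mathrm{Tr}\,\rho\left[G_L^2+aG_R^2-\tfrac b2\{G_L,G_R\}\right],\qquad a=\langle(1-T/E)^2\rangle,\quad b=\langle m_eT/E^2\rangle .\label{S}
\end{equation}

Let only the $e\alpha$ entries of $\eps^{L,R}$ be nonzero and real, with $\alpha=\mu$ or $\tau$. The $e\alpha$ entries of $G_L^2$, $G_R^2$ and $\{G_L,G_R\}$ are $(g_e+g_x)\eps^L$, $2g_R\eps^R$ and $2g_R\eps^L+(g_e+g_x)\eps^R$. The quadratic terms lie in the $ee$ and $\alpha\alpha$ entries. Hence
\begin{equation}
\begin{split}
S={}&\sigma_x+(\sigma_e-\sigma_x)\rho_{ee}+2\,\re\rho_{e\alpha}\,(\ell_L\eps^L+\ell_R\eps^R)\\
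&+(\rho_{ee}+\rho_{\alpha\alpha})\left[(\eps^L)^2+a(\eps^R)^2-b\,\eps^L\eps^R\right],
\end{split}\label{master}
\end{equation}
with
\[
\sigma_{e,x}=g_{e,x}^2+ag_R^2-bg_{e,x}g_R,\qquad \ell_L=g_e+g_x-bg_R,\qquad \ell_R=2ag_R-\tfrac b2(g_e+g_x).
\]
The term in $\re\rho_{e\alpha}$ is the one that an incoherent sum omits.

\textit{Density matrix.} We use the PDG convention for the mixing matrix, which fixes the signs in Eq.~(\ref{main}). In the flavor basis, let
\[
w_1=(c_{13},\,-s_{13}s_{23}e^{i\delta},\,-s_{13}c_{23}e^{i\delta})^T,\qquad w_2=(0,\,c_{23},\,-s_{23})^T .
\]
Then $\nu_1=c_{12}w_1-s_{12}w_2$ and $\nu_2=s_{12}w_1+c_{12}w_2$. The state $\nu_3$ decouples and carries a fraction $s_{13}^2$ of the flux. In the $(w_1,w_2)$ plane the Hamiltonian, in units of $\Delta m^2_{21}/2E$, is
\[
\frac12\begin{pmatrix}-\cos2\theta_{12}&\sin2\theta_{12}\\ \sin2\theta_{12}&\cos2\theta_{12}\end{pmatrix}+v\,h,\qquad h_{ij}=w_i^\dagger\big(|e\rangle\langle e|+\eps^L+\eps^R\big)w_j ,
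\]
where $v=2EV/\Delta m^2_{21}$ and $V=\sqrt2G_Fn_e$. With $d=h_{11}-h_{22}$, the mixing angle at production obeys
\begin{equation}
C\equiv\cos2\theta_m=\frac{X}{\sqrt{X^2+|Y|^2}},\qquad X=\cos2\theta_{12}-vd,\quad Y=\sin2\theta_{12}+2vh_{12}.\label{C}
\end{equation}
For the couplings considered, $|Y|>0.7$ at the resonance $X=0$, so propagation stays adiabatic. The flux arrives as an incoherent mixture of mass states, with $\nu_{1,2}$ fractions $c_{13}^2(1\pm C)/2$. Define
\[
p,q=\tfrac12c_{13}^2(1\pm C\cos2\theta_{12}),\qquad k=-\tfrac12c_{13}^2\,C\sin2\theta_{12}.
\]
Then $\rho=p\,w_1w_1^\dagger+q\,w_2w_2^\dagger+k(w_1w_2^\dagger+w_2w_1^\dagger)+s_{13}^2\nu_3\nu_3^\dagger$, so that
\begin{equation}
\begin{aligned}
\rho_{ee}&=c_{13}^2p+s_{13}^4&&=0.4786+0.1878\,C,\\
\rho_{\mu\mu}&=qc_{23}^2+(p+c_{13}^2)s_{13}^2s_{23}^2-ks_{13}\sin2\theta_{23}\cos\delta&&=0.2397-0.1493\,C,\\
\re\rho_{e\mu}&=kc_{13}c_{23}-(p-s_{13}^2)s_{13}c_{13}s_{23}\cos\delta&&=0.0491-0.2794\,C,\\
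\re\rho_{e\tau}&=-kc_{13}s_{23}-(p-s_{13}^2)s_{13}c_{13}c_{23}\cos\delta&&=0.0448+0.3470\,C,
\end{aligned}\label{rho}
\end{equation}
and $\rho_{\tau\tau}=1-\rho_{ee}-\rho_{\mu\mu}$.

The numbers use the JUNO results $s_{12}^2=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$~eV$^2$, as reported in Ref.~\cite{Global}. Since $v\sim10^{-2}$ at JUNO, detector NSIs have a negligible effect on them. We fix $s_{13}^2=0.0221$, $s_{23}^2=0.546$ and $\delta=1.08\pi$, the best fit of Ref.~\cite{Global}.

\textit{Source NSIs.} The left-handed source couplings of Ref.~\cite{KM} replace $\nu_e$ in the semileptonic current by
\[
\sum_\beta(\delta_{e\beta}+\eps^{ud}_{e\beta})\,\nu_\beta\equiv N\nu_s ,
\]
where $\nu_s$ is normalized. Solar fusion, reactor beta decay, inverse beta decay and the SNO CC reaction all involve this same field. The factor $N$ is absorbed in the coupling measured in beta decay, and the reactor mixing angles are those of $\nu_s$. Both facts are known from effective theory treatments \cite{FGT,Coloma24}.

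Now choose a basis whose first element is $\nu_s$. The $Z$ couplings are unchanged. The only trace of $\eps^{ud}$ is in the $W$ exchange with electrons, which contributes $|e\rangle\langle e|$ to $G_L$ in place of $|s\rangle\langle s|$. At tree level, source NSIs are therefore exactly equivalent to
\begin{equation}
\eps^L\to\eps^L+|e\rangle\langle e|-|s\rangle\langle s| \label{equiv}
\end{equation}
in both propagation and detection. In particular, solar and reactor data of any precision are blind along $\eps^L=|s\rangle\langle s|-|e\rangle\langle e|$.

For one real source coupling, set $\tan\omega=\eps^{ud}_{e\alpha}/(1+\eps^{ud}_{ee})$ and relabel $s$ as $e$. Equation~(\ref{equiv}) gives $\eps^L_{e\alpha}=-\sin\omega\cos\omega$ and $\eps^L_{\alpha\alpha}=-\eps^L_{ee}=\sin^2\omega$, and the rate factor is
\begin{equation}
S=\sigma_x+(\sigma_e-\sigma_x)\left[\rho_{ee}\cos^2\omega+\rho_{\alpha\alpha}\sin^2\omega-\re\rho_{e\alpha}\sin2\omega\right].\label{source}
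\end{equation}

\textit{Statistical model.} We use two logarithmic ratios to the Standard Model (SM) expectation, defined below, and
\begin{equation}
\chi^2=\sum_{i=\mathrm{B,\,Be}}\left(\frac{y_i-y_i^{\rm obs}}{\Delta_i}\right)^2 .\label{chi}
\end{equation}
The errors $\Delta_i$ include statistical, systematic and theoretical parts.

\medskip
\textbf{Analysis Details, Results and Discussion:}

\textit{Averages.} All numbers below follow by hand from published rates; no detector simulation or spectral fit is involved. We approximate the $^8$B spectrum by $\lambda\propto E^2(Q-E)^3$ with $Q=15.7$~MeV, which reproduces its mean energy of 6.7~MeV. For an effective SK threshold $T_0=5\pm1$~MeV, the energy weight is $\lambda(E)(E-T_0-m_e/2)$. The averages reduce to the integrals $\int_0^1u^n(1-u)^3du=6\,n!/(n+4)!$. They give a mean energy of 9.5~MeV, an rms spread of 1.9~MeV, and the values of $a$ and $b$ in Table~1.

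The mean potential at production is $6.81\times10^{-12}$~eV for $^8$B, with a 10\% spread, and $6.16\times10^{-12}$~eV for $^7$Be \cite{HLS}. For $^8$B we average Eq.~(\ref{C}) over the two values of $v$ that lie one standard deviation from the mean. This rule is exact for a quadratic function. The shift of $C$ caused by NSIs is
\begin{equation}
\Delta C\simeq C_h\,\re h_{12}+C_d\,(d-c_{13}^2),\qquad C_h=\Big\langle\frac{-2vXY}{(X^2+Y^2)^{3/2}}\Big\rangle,\quad C_d=\Big\langle\frac{-vY^2}{(X^2+Y^2)^{3/2}}\Big\rangle .\label{dC}
\end{equation}

\begin{table}[htb]
\centering\small
\begin{tabular}{lccccccc}
\hline
 & $a$ & $b$ & $\sigma_e$ & $\sigma_x$ & $\ell_L$ & $\ell_R$ & $S_0$\\
$^8$B & 0.080 & 0.043 & 0.5213 & 0.0810 & 0.442 & 0.027 & 0.2258\\
$^7$Be & 0.427 & 0.229 & 0.5088 & 0.1114 & 0.399 & 0.146 & 0.3213\\
\hline
 & $v$ & $C$ & $C_h$ & $C_d$ & $\rho_{ee}$ & $\re\rho_{e\mu}$ & $\re\rho_{e\tau}$\\
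$^8$B & 1.36, 2.15 & $-0.797$ & $0.98$ & $-0.38$ & 0.329 & $0.272$ & $-0.232$\\
$^7$Be & 0.144 & $0.264$ & $-0.08$ & $-0.14$ & 0.528 & $-0.025$ & $0.137$\\
\hline
\end{tabular}
\caption{SM quantities for ES of $^8$B neutrinos at SK and of 862~keV $^7$Be neutrinos at Borexino. $S_0$ is the SM value of $S$.}
\end{table}

For the SNO CC rate we use the weight $\lambda(E)(E-1.44\,{\rm MeV})^2$ above 8~MeV, with mean 10.4~MeV and spread 1.5~MeV. Then $v=1.58$ and $2.25$, $C=-0.836$ and $\rho_{ee}=0.3215$. The derivatives $C_h=0.97$ and $C_d=-0.32$ are close to the ES ones, so we use a common $\Delta C$. Regeneration in the Earth, where $v_\oplus\simeq0.03$, raises $\rho_{ee}$ at night by $\frac12|C|c_{13}^6v_\oplus\sin^22\theta_{12}$. We add the day--night average, $0.005\pm0.002$, to both $^8$B survival probabilities. The SM predictions are then
\[
\Phi_{\rm ES}/\Phi=0.4374,\qquad \Phi_{\rm CC}/\Phi=0.3265 ,
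\]
where $\Phi_{\rm ES}=\Phi S/\sigma_e$ is the equivalent $\nu_e$ flux quoted by SK.

\textit{Data.} The inputs, in units of $10^6$~cm$^{-2}$s$^{-1}$ and with errors symmetrized and added in quadrature, are:
\begin{center}\small
\begin{tabular}{lccc}
\hline
 & measured & $\Phi$ inferred in the SM & weight\\
\hline
SK ES \cite{SK} & $2.336\pm0.044$ & 5.341 & \\
SNO NC, phases I+II \cite{LETA} & $5.140\pm0.202$ & 5.140 & 0.564\\
SNO NC, phase III \cite{NCD} & $5.54\pm0.47$ & 5.54 & 0.119\\
SNO CC, phase III \cite{NCD} & $1.670\pm0.087$ & 5.115 & 0.317\\
\hline
\end{tabular}
\end{center}
We choose these SNO results because their fits leave the ES rate free, so they do not assume the SM electron cross section. We treat them as independent, apart from a common deuteron cross-section error. Their inverse-variance mean in $\ln\Phi$ is $\Phi=5.178$, with a 2.95\% error. The unknown flux cancels in the ratio of the SK and SNO values, and we obtain
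\begin{equation}
y_{\rm B}^{\rm obs}=\ln\frac{5.341}{5.178}=0.031\pm0.040,\qquad y_{\rm B}=\ln\frac S{S_0}-0.185\,\Delta C .\label{yB}
\end{equation}
The last term is the response of the CC rate, with $0.185=0.317\times0.1878/0.3215$.

The error combines SK (1.9\%), SNO (2.95\%), the deuteron cross section (1.2\%), $\theta_{12}$ (0.4\%) and an allowance of 1.5\% for our approximations. The largest of these approximations is the threshold: changing $T_0$ by 1~MeV moves the prediction by 1.2\%. A 3\% change in $V$, the Earth term, the residual radiative corrections and the matter effect on $\theta_{13}$ each contribute about 0.3\% or less.

For $^7$Be, Borexino measures $48.3\pm1.1^{+0.4}_{-0.7}$ counts per day per 100~t. The high-metallicity prediction is $47.9\pm2.8$ \cite{BX19}; Refs.~\cite{KM,Coloma22} also adopt high metallicity. Thus $y_{\rm Be}=\ln(S/S_0)$ and $y^{\rm obs}_{\rm Be}=0.008\pm0.064$.

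\textit{Detector-only fits.} In every fit below $\chi^2_{\min}<0.1$. The 90\% C.L. condition $\Delta\chi^2<2.71$ therefore requires each term of Eq.~(\ref{chi}) to be below 2.81. In particular,
\begin{equation}
-0.036<y_{\rm B}<0.098,\qquad y_{\rm Be}<0.115 .\label{band}
\end{equation}
We impose these conditions separately, which is slightly conservative. Inserting Eqs.~(\ref{rho}) and (\ref{dC}) in Eqs.~(\ref{master}) and (\ref{source}) gives the responses in Table~2, and solving Eq.~(\ref{band}) gives the intervals. For example, $\eps^L_{e\tau}=-0.087$ gives $y_{\rm B}=\ln1.118-0.013\simeq0.098$, and $\eps^L_{e\tau}=0.036$ gives $y_{\rm B}=\ln0.959+0.005\simeq-0.036$. The approximations make the $^8$B slopes uncertain by about 5\%.

\begin{table}[htb]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccc}
\hline
 & $\Delta C$ ($^8$B) & $S/S_0-1$ ($^8$B) & $S/S_0-1$ ($^7$Be) & $^7$Be only & with $^8$B\\
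\hline
$\eps^L_{e\mu}$ & $0.57\eps$ & $1.27\eps+2.42\eps^2$ & $-0.08\eps+2.3\eps^2$ & $[-0.21,0.25]$ & $[-0.03,0.08]$\\
$\eps^L_{e\tau}$ & $-0.79\eps$ & $-1.20\eps+1.77\eps^2$ & $0.35\eps+2.5\eps^2$ & $[-0.30,0.16]$ & $[-0.09,0.04]$\\
$\eps^A_{e\mu}$ & 0 & $0.499\eps+0.855\eps^2$ & $-0.02\eps+0.94\eps^2$ & $[-0.35,0.37]$ & $[-0.08,0.16]$\\
$\eps^A_{e\tau}$ & 0 & $-0.426\eps+0.797\eps^2$ & $0.11\eps+1.03\eps^2$ & $[-0.40,0.30]$ & $[-0.18,0.10]$\\
\hline
$\eps^{ud}_{e\mu}$ & $-0.57\omega+0.6\omega^2$ & $-1.27\omega-0.34\omega^2$ & $0.08\omega+O(\omega^2)$ & & $[-0.09,0.03]$\\
$\eps^{ud}_{e\tau}$ & $0.79\omega+0.5\omega^2$ & $1.19\omega-0.92\omega^2$ & $-0.35\omega+O(\omega^2)$ & & $[-0.03,0.11]$\\
\hline
\end{tabular}
\caption{Rate responses and 90\% C.L. intervals for one real coupling at a time. The last two rows bound $\tan\omega$, on the branch that contains the SM.}
\end{table}

Since the rate is quadratic, the $^8$B data alone admit a second solution, in which the linear and quadratic terms cancel. The $^7$Be rate removes it. For the axial couplings the second solutions lie at $\eps^A_{e\mu}<-0.50$ and $\eps^A_{e\tau}>0.43$, outside the $^7$Be intervals. For the left-handed couplings, even the minima of the $^8$B rate parabolas, at $-0.26$ and $0.34$, lie outside those intervals. The expansion remains adequate that far out. At the $^7$Be limits $\eps^L_{e\mu}=-0.21$ and $\eps^L_{e\tau}=0.16$, the unexpanded Eq.~(\ref{C}) gives $y_{\rm B}=-0.15$ and $-0.13$, within 0.01 of the values from Table~2.

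\textit{Source fits.} Ref.~\cite{KM} bounds the combination $\eps_-=\re(\eps^{ud}_{e\mu}-\tan\theta_{23}\,\eps^{ud}_{e\tau})$ with a 90\% C.L. uncertainty of $\pm0.21$. Along this direction, $(\eps^{ud}_{e\mu},\eps^{ud}_{e\tau})=c_{23}\eps_-(c_{23},-s_{23})$, Table~2 gives $y_{\rm B}=-1.05\,\eps_-$ at linear order. Hence
\begin{equation}
\eps_-=-0.03\pm0.06\qquad(90\%\ {\rm C.L.}).
\end{equation}
When source and detector couplings are both present, Eq.~(\ref{equiv}) shows that to first order the data bound only the difference $\eps^L_{e\alpha}-\eps^{ud}_{e\alpha}$.

\textit{Checks.} Three comparisons with published numerical work test the approximations.
\begin{enumerate}
\item For $\Delta m^2_{21}=8\times10^{-5}$~eV$^2$, $s_{12}^2=0.31$ and $\theta_{13}=0$, our CC average gives a $\nu_2$ fraction of 0.91. The full integration gives $0.91\pm0.02$ \cite{NPZ}.
\item For a diagonal left-handed coupling, the NSI terms in Eq.~(\ref{master}) become $\rho_{\alpha\alpha}[(2g_\alpha-bg_R)\eps+\eps^2]$, with $\Delta C=-0.37\eps$ for $ee$ and $0.13\eps$ for $\tau\tau$. Near the SM we find $\eps^L_{ee}\in[-0.02,0.05]$ and $\eps^L_{\tau\tau}\in[-0.11,0.05]$. The fit to earlier solar and KamLAND data gives $[-0.021,0.052]$ and $[-0.12,0.060]$ (Ref.~\cite{Bolanos}, as quoted in \cite{FT}).
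\item Our $^7$Be-only intervals have the size of the one-parameter limits from the full Borexino Phase-II spectrum \cite{Coloma22}. Those are roughly 0.2--0.3 for left-handed and 0.3--0.4 for axial couplings.
\end{enumerate}

\textit{Comparison with existing bounds.} By the third check, the gain in Table~2 is also a gain over the Borexino spectral fit. We compare with the extended Borexino analysis \cite{BX26} through its rate formula, not its tabulated intervals. That formula has no interference term. It makes the $^7$Be rate change by less than 2\% across our left-handed intervals and less than 3.5\% across our axial ones, well inside the 6\% flux uncertainty.

Laboratory data give $|\eps^L_{e\mu}|<0.13$ and $|\eps^L_{e\tau}|<0.33$ \cite{FT}. Matter effects in IceCube DeepCore bound the moduli of the $e\mu$ and $e\tau$ entries of $\eps^L+\eps^R$ by 0.15 and 0.17 \cite{IC}, and are blind to axial couplings. The global fit \cite{Coloma23} already constrains the vector $e\mu$ coupling at about the level of our $\eps^L_{e\mu}$ interval. For real $\eps^L_{e\tau}$, $\eps^A_{e\mu}$ and $\eps^A_{e\tau}$, Eq.~(\ref{main}) gives the strongest direct one-parameter limits that we know of.

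For a single source coupling, the CKM unitarity limit of 0.041 \cite{Biggio} remains stronger than ours. That limit tests $N$, however, and disappears if $\eps^{ud}_{ee}$ restores $N=1$. Our limit on $\tan\omega$ holds for any $N$.

\textit{Limitations.} One rate constrains one combination of couplings, so Eq.~(\ref{main}) does not replace the marginalized ranges of Ref.~\cite{Coloma23}. For a complex coupling the interference term is proportional to $\re(\rho^*_{e\alpha}\eps_{e\alpha})$, and we claim no gain for the orthogonal phase. We do not improve $\sin^2\theta_W$ or the right-handed and flavor-conserving couplings.

The intervals assume fixed $\theta_{23}$ and $\delta$, but the interference survives any allowed choice. For all $\delta$ and $0.45<s_{23}^2<0.58$, Eq.~(\ref{rho}) keeps both $|\re\rho_{e\alpha}|$ between 0.19 and 0.30 for $^8$B.

The choice of SNO input matters mainly for the axial couplings. Suppose we use only the three-phase flux $5.25\pm0.20$ \cite{SNO3}, whose extraction assumes SM scattering on electrons. Then $y^{\rm obs}_{\rm B}=0.017\pm0.048$, and the last term in Eq.~(\ref{yB}) is absent. The left-handed intervals become $[-0.05,0.07]$ and $[-0.08,0.05]$. With the full $\chi^2$, the axial endpoints $-0.08$ and $0.10$ move to about $-0.16$ and $0.19$.

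\textit{Future prospects.} Consider an SM-like $^7$Be result with a total error of 1\%, including the flux. By Table~2 it would allow $\eps^L_{e\mu}\in[-0.07,0.10]$ and $\eps^L_{e\tau}\in[-0.18,0.04]$. Both intervals are wider than those obtained here from existing data. A 1\% determination of $y_{\rm B}$ would reach about $\pm0.015$, and would call for a full treatment of the detector response.

\medskip
\textbf{Conclusions:} The flavor coherence of $^8$B neutrinos makes their scattering rate on electrons linear in the $e\mu$ and $e\tau$ couplings, with a slope of order one. With the JUNO oscillation parameters, the SK and SNO rates narrow the one-parameter solar intervals for real couplings by a factor of about 4 in the left-handed case and 2.5 to 3 in the axial case. Left-handed source NSIs are equivalent to a particular detector NSI, and the same data improve the solar bound on $\eps_-$ by a factor of three. The two ends of the spectrum are complementary: $^8$B supplies the precision, and $^7$Be removes the second solution. The largest error is the SNO normalization, so a new measurement of the $^8$B flux on a nuclear target would improve these bounds directly.

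\end{document}
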